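\documentclass{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\sharpP}{\mathsf{\#P}}
\newcommand{\sharpWone}{\mathsf{\#W[1]}}
\newcommand{\usat}{\mathrm{usat}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Deterministic approximate counting of matchings in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perfect matchings of planar graphs can be counted in polynomial time, but unmatched vertices (\emph{defects}) make the problem hard. Counting all matchings of a planar graph is $\sharpP$-complete \cite{Jerrum87}, and counting those with $k$ defects is $\sharpWone$-hard \cite{Cur16}. Both numbers have randomized approximation schemes. The known deterministic schemes need a bound on the maximum degree or on the number of self-avoiding walks, and planar graphs satisfy neither.

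We give a deterministic fully polynomial-time approximation scheme for the number of matchings in every planar graph. It works on every class of bounded degeneracy, and hence on every class that excludes a minor. On the same classes, we obtain such a scheme for the number of matchings with exactly $k$ defects, whenever $k$ exceeds its least possible value by a constant fraction of the vertices. The main step is to show that, in an $n$-vertex graph of bounded degeneracy, correlations in the monomer-dimer model decay exponentially beyond distance $\Oh(\log n)$, however large the degrees are.
\end{abstract}

\section{Introduction}

Counting matchings is one of the first problems that was proven $\sharpP$-complete \cite{Valiant79}. It is known in statistical physics as the \emph{monomer-dimer model} \cite{HL72}, and it marks a limit of exact methods. The algorithm of Fisher, Kasteleyn and Temperley counts the \emph{perfect} matchings of a planar graph in polynomial time \cite{Kas67,TF61}, and Thilikos and Wiederrecht determined all minor-closed classes on which perfect matchings can be counted this fast \cite{TW22}. Unmatched vertices, called \emph{defects}, end this tractability. Jerrum proved that counting all matchings of a planar graph is $\sharpP$-complete \cite{Jerrum87}. Curticapean proved that counting the matchings with exactly $k$ defects in a planar graph is $\sharpWone$-hard with parameter $k$ \cite{Cur16}.

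One therefore asks for a relative error of at most $\eps$, in time polynomial in the input size and $1/\eps$. Such an algorithm is called an FPRAS if it is randomized and an FPTAS if it is deterministic. Much more is known about the first kind than about the second.

\begin{itemize}
\item Jerrum and Sinclair gave an FPRAS for the number of matchings in any graph \cite{JS89}. For planar graphs, there is also an FPRAS for the matchings of any prescribed size \cite{AASV21}, and a recent preprint gives an FPRAS for perfect matchings in general graphs \cite{OpenAI26,LM26}.

\item Bayati, Gamarnik, Katz, Nair and Tetali gave an FPTAS for graphs of bounded maximum degree $\Delta$ \cite{BGKNT07}. Its running time has exponent $\Oh(\sqrt{\Delta}\log\Delta)$. A second FPTAS for bounded degree follows from the location of the zeros of the matching polynomial \cite{Barvinok16,PR17}. Sinclair, Srivastava, \v{S}tefankovi\v{c} and Yin relaxed the degree bound to a bound on the \emph{connective constant}, the growth rate of the number of self-avoiding walks \cite{SSSY17}. At the other extreme, Yi gave an FPTAS for perfect matchings in very dense graphs \cite{Yi26}. Whether there is an FPTAS for matchings in all graphs is open, see \cite{MY26}.
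\end{itemize}

These deterministic results do not cover planar graphs. For example, replace every edge of a path of length $\sqrt n$ by $\sqrt n$ parallel paths of length two. The resulting planar graph has $\Oh(n)$ vertices, and it has $n^{\Omega(\ell)}$ self-avoiding walks of length $\ell$ for all $\ell\le\sqrt n$. To our knowledge, no FPTAS was known for the problem that Jerrum proved hard. In this paper, we give one.

\subsection{From bounded degree to bounded degeneracy}

A graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $d$. Planar graphs are $5$-degenerate. The degeneracy is also bounded on $k$-apex graphs for fixed $k$, on every class that excludes a minor or a topological minor, and on every class of bounded arboricity. For a graph $G$ with edge-weights $w$, let
\[
Z(G)=\sum_{M\text{ matching of }G}\ \prod_{e\in M}w(e).
\]

\begin{thm}\label{thm:main}
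Let $d,\lambda\ge1$ be integers. There is a deterministic algorithm that is given a $d$-degenerate graph $G$ with rational edge-weights in $(0,\lambda]$ and a number $\eps\in(0,1)$, and that computes $Z(G)$ with relative error at most $\eps$. On inputs of size $N$, it runs in time $(N/\eps)^{\Oh((d\lambda)^4)}$.

In particular, counting matchings in planar graphs admits an FPTAS.
\end{thm}

If every defect $v$ is instead weighted by a number $x_v$, as in \cite{Cur16}, then the weighted count is $Z(G)\prod_vx_v$ for $w(uv)=1/(x_ux_v)$. So the theorem also applies to all vertex-weights that are bounded below by a positive constant.

\subsection{Matchings with $k$ defects}

Let $\nu(G)$ be the size of a maximum matching in the $n$-vertex graph $G$. The least possible number of defects is $\df(G)=n-2\nu(G)$.

\begin{thm}\label{thm:defects}
Fix $d\ge1$ and $\delta>0$. There is an FPTAS for the number of matchings with exactly $k$ defects, on input a $d$-degenerate graph $G$ and an integer $k\ge\df(G)+2\delta\,\nu(G)$.
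\end{thm}

Equivalently, the theorem counts the matchings with $m$ edges for any $m\le(1-\delta)\nu(G)$. It covers all $k\ge\df(G)+\delta n$. For graphs of bounded degree, this was shown by Jain, Perkins, Sah and Sawhney \cite{JPSS22}. Table~\ref{tab} summarizes the situation for planar graphs.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|}
\textbf{planar matchings} & exactly & randomized & deterministic\\
\hline
all & $\sharpP$-hard \cite{Jerrum87} & FPRAS \cite{JS89} & FPTAS by Thm.~\ref{thm:main}\\
\hline
with $k$ defects & $\sharpWone$-hard \cite{Cur16} & FPRAS \cite{AASV21} & FPTAS for $k\ge\df(G)+\delta n$ by Thm.~\ref{thm:defects}\\
\hline
\end{tabular}
\caption{\label{tab}Exact and approximate counting of matchings in planar graphs}
\end{table}

We do not settle the deterministic problem in full. The exponent in Theorem~\ref{thm:main} grows with $d$, so general graphs remain open. The exponent in Theorem~\ref{thm:defects} grows as $\delta\to0$, so we also leave open the planar case in which $k$ is unbounded and $k-\df(G)=o(\nu(G))$.

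\subsection{Decay of correlations despite large degrees}

Let $p_G(v)=Z(G-v)/Z(G)$ be the probability that $v$ is a defect of a random matching. As in \cite{BGKNT07}, we compute $p_G(v)$ on Godsil's tree of self-avoiding walks that start at $v$ \cite{Godsil81}. Large degrees cause two difficulties. First, correlations on a $b$-ary tree decay only at rate $\Theta(1/\sqrt b)$ \cite{BGKNT07}, so even trees have no decay that is uniform in both the degree and the size. Secondly, the first $\log n$ levels of Godsil's tree can have $n^{\Omega(\log n)}$ nodes.

For the first difficulty, we show that slow decay can cost only a polynomial factor in total.

\begin{thm}\label{thm:decay}
Let $K=6d\lambda$. Let $G$ and $G'$ be $d$-degenerate graphs with at most $n$ vertices and with edge-weights in $(0,\lambda]$. If the balls of radius $\ell$ around a vertex $v$ induce the same weighted graph in $G$ and in $G'$, then
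\[
|p_G(v)-p_{G'}(v)|\le 2Kn\cdot e^{-\ell/(2K^3)}.
\]
\end{thm}

To prove this, we assign an \emph{amplitude} to every self-avoiding walk. The influence of a set of walks on $p_G(v)$ is controlled by the sum of their squared amplitudes. Our key estimate says that the \emph{unsquared} amplitudes of all walks of length $\ell$ sum to at most $n\cdot2^{\Oh(\ell)}$, although there may be $n^{\Omega(\ell)}$ such walks.

The same estimate resolves the second difficulty, since it shows that only polynomially many short walks have an amplitude that is not negligible. To recognize these walks, we need rough approximations of all probabilities $p_G(u)$. We obtain them from the graph with one vertex less.

Several ingredients are known. The exchange of alternating paths in Lemma~\ref{lem:one} goes back to Heilmann and Lieb \cite{HL72}, see also van den Berg \cite{vdB99}. Lemma~\ref{lem:norm} is a weighted form of the bound on the spectral radius of degenerate graphs that Hayes used for Markov chains \cite{Hayes06}. Cutting a recursion tree at a depth that depends on the degrees appears in \cite{LLY12}. Yin and Zhang showed how to turn decay of correlations into an FPTAS on planar graphs by dynamic programming \cite{YZ13}; our pruning does not use planarity. The use of Fourier inversion for Theorem~\ref{thm:defects} follows \cite{JPSS22}.

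\section{Preliminaries}

Graphs are simple and undirected, and $N(v)$ is the neighborhood of $v$. We use two properties of a $d$-degenerate graph. It has an orientation in which all out-degrees are at most $d$, and each of its subgraphs on $t$ vertices has at most $dt$ edges. For a matching $M$, we write $\usat(M)$ for the set of its defects.

\subsection{Matching polynomials}

Let $G$ be an $n$-vertex graph with edge-weights in $(0,\lambda]$, where $\lambda\ge1$, and let $H$ be an induced subgraph. A \emph{random matching} of $H$ is drawn with probability proportional to the product of its edge-weights. We set $p_H(v)=Z(H-v)/Z(H)$ for $v\in V(H)$, and $p_H(v)=0$ for all other vertices of $G$. Distinguishing how $v\in V(H)$ is matched gives
\begin{equation}\label{eq:rec}
\frac1{p_H(v)}=1+\sum_{u\in N(v)}w(uv)\,p_{H-v}(u).
\end{equation}
In particular, $1/(\lambda n)\le p_H(v)\le1$.

For an unweighted graph, let $m_j$ be the number of matchings with $j$ edges, let $\nu=\nu(G)$, and let $F(x)=\sum_{j=0}^{\nu}m_jx^j$. We need two classical results.

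\begin{thm}[Heilmann and Lieb \cite{HL72}]\label{thm:HL}
All roots of $F$ are real and negative. Hence, for every $x>0$, the random variable $X$ with $\Pr[X=j]=m_jx^j/F(x)$ is distributed as a sum of $\nu$ independent Bernoulli variables.
\end{thm}

\begin{thm}[Darroch \cite{Darroch64}]\label{thm:Darroch}
Let $X$ be a sum of $\nu$ independent Bernoulli variables, and let $m$ be an integer with $|\E X-m|<1/(\nu+2)$. Then $m$ is a most likely value of $X$, so $\Pr[X=m]\ge1/(\nu+1)$.
\end{thm}

\subsection{Interpolation from approximate values}

We will need to evaluate an analytic function at complex points when only approximate values at real points are available.

\begin{lem}\label{lem:interp}
Let $r>0$, and let $f$ be analytic on a neighborhood of the disc $|u|\le12r$, with $|f|\le B$ on this disc. Let $D\ge1$ and $u_j=jr/D$ for $0\le j\le D$. Let $Q$ be a polynomial of degree at most $D$ with $|Q(u_j)-f(u_j)|\le\beta$ for all $j$. Then
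\[
|Q(u)-f(u)|\le 2^{-D}B+28^D\beta\qquad\text{for all }|u|\le4r.
\]
\end{lem}

\begin{proof}
Let $Q_0$ be the polynomial of degree at most $D$ that agrees with $f$ at all $u_j$, and let $\omega(u)=\prod_j(u-u_j)$. By Hermite's formula,
\[
|f(u)-Q_0(u)|=\left|\frac1{2\pi i}\oint_{|\zeta|=12r}\frac{\omega(u)}{\omega(\zeta)}\,\frac{f(\zeta)}{\zeta-u}\,d\zeta\right|\le\frac32\left(\frac5{11}\right)^{D+1}B\le2^{-D}B.
\]
The $j$-th Lagrange basis polynomial has absolute value at most $(5D)^D/(j!\,(D-j)!)$ at $u$. These bounds sum to $(10D)^D/D!\le28^D$, so $|Q(u)-Q_0(u)|\le28^D\beta$.
\end{proof}

\section{Counting all matchings}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:decay}. Let $G$ be a $d$-degenerate graph with at most $n$ vertices and with edge-weights in $(0,\lambda]$. We fix an orientation with out-degrees at most $d$, which is used only in the analysis. We write
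\[
K=6d\lambda,\qquad\theta=K^{-3},\qquad q(u)=p_G(u).
\]

\subsection{The effect of deleting vertices}

Deleting one vertex changes the probabilities of all other vertices by at most $1$ in total. This holds in every graph.

\begin{lem}\label{lem:one}
For every induced subgraph $H$ and every $v\in V(H)$, we have
\[
\sum_{u\ne v}|p_{H-v}(u)-p_H(u)|\le1.
\]
\end{lem}

\begin{proof}
Let $M$ and $M'$ be independent random matchings of $H$ and $H-v$. For $u\in V(H-v)$, let
\[
Y_u=\mathbf 1[u\in\usat(M')]-\mathbf 1[u\in\usat(M)],
\]
so that $\E Y_u=p_{H-v}(u)-p_H(u)$. We have $Y_u\ne0$ exactly if $u$ is an endpoint of a path component of the symmetric difference $M\triangle M'$.

Suppose that this component avoids $v$. Exchanging $M$ and $M'$ on it is an involution on such pairs $(M,M')$. It preserves the probability of the pair and negates $Y_u$, so these pairs contribute nothing to $\E Y_u$. Hence $|\E Y_u|$ is at most the probability that $u$ is an endpoint of the component that contains $v$. Since $v$ has degree at most $1$ in $M\triangle M'$, this component has at most one endpoint other than $v$. Summing over $u$ proves the lemma.
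\end{proof}

Next we delete a sequence of vertices. A single probability can then grow by a large factor. Degeneracy ensures that the geometric mean of these factors along the sequence is bounded.

\begin{lem}\label{lem:many}
Let $v_0,\dots,v_\ell$ be distinct vertices. Write $H_i=G-\{v_0,\dots,v_{i-1}\}$ and $p_i=p_{H_i}(v_i)$. Then
\[
\prod_{i=0}^{\ell}p_i\le K^{\ell+1}\prod_{i=0}^{\ell}q(v_i).
\]
\end{lem}

\begin{proof}
For $u\in V(G)$, let
\[
D(u)=\max_{0\le j\le\ell+1}|p_{H_j}(u)-q(u)|\le1.
\]
When we pass from $H_j$ to $H_{j+1}$, the value at $v_j$ changes by at most $1$. By Lemma~\ref{lem:one}, the other values change by at most $1$ in total. Therefore
\begin{equation}\label{eq:D}
\sum_uD(u)\le2(\ell+1).
\end{equation}
We apply \eqref{eq:rec} in $G$ and in $H_i$, and compare both $p_{G-v_i}(u)$ and $p_{H_{i+1}}(u)$ with $q(u)$. Using Lemma~\ref{lem:one} for the first comparison, we obtain
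\[
\frac1{q(v_i)}-\frac1{p_i}=\sum_{u\in N(v_i)}w(uv_i)\bigl(p_{G-v_i}(u)-p_{H_{i+1}}(u)\bigr)\le\lambda\Bigl(1+\sum_{u\in N(v_i)}D(u)\Bigr)=:s_i.
\]
Since $p_i\le1$, it follows that $p_i/q(v_i)\le1+s_i$.

To bound $\sum_i\sum_{u\in N(v_i)}D(u)$, we split the pairs $(v_i,u)$ by the orientation of their edge. There are at most $d(\ell+1)$ pairs with $v_i\to u$, and each contributes at most $1$. Every vertex $u$ occurs in at most $d$ pairs with $u\to v_i$, so by \eqref{eq:D} these pairs contribute at most $2d(\ell+1)$. Hence the arithmetic mean of the numbers $1+s_i$ is at most $1+\lambda(1+3d)\le K$, and so is their geometric mean.
\end{proof}

The probabilities $q(u)$ also provide a rescaling of the adjacency matrix whose norm does not depend on the degrees.

\begin{lem}\label{lem:norm}
Let $T$ be the symmetric matrix with $T_{uv}=\sqrt{w(uv)\,q(u)\,q(v)}$ for $uv\in E(G)$, and $T_{uv}=0$ otherwise. Its spectral norm satisfies $\|T\|\le2\sqrt{d\lambda}$.
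\end{lem}

\begin{proof}
By Lemma~\ref{lem:one} and \eqref{eq:rec}, every vertex $v$ satisfies
\[
\sum_uT_{uv}^2=q(v)\sum_{u\in N(v)}w(uv)\,q(u)\le q(v)\Bigl(\frac1{q(v)}-1+\lambda\Bigr)\le\lambda.
\]
Write $T=A+A^{\mathsf T}$, where $A_{vu}=T_{uv}$ if $u\to v$, and $A_{vu}=0$ otherwise. For every real vector $y$, the Cauchy--Schwarz inequality gives
\[
\|Ay\|^2=\sum_v\Bigl(\sum_{u:\,u\to v}T_{uv}\,y_u\Bigr)^2\le\lambda\sum_v\sum_{u:\,u\to v}y_u^2\le d\lambda\,\|y\|^2.\qedhere
\]
\end{proof}

\subsection{Amplitudes of paths}

Fix a vertex $v$. In the following, a \emph{path} is a sequence $P=(v_0,\dots,v_\ell)$ of distinct vertices with $v_0=v$ in which consecutive vertices are adjacent. Its length is $\ell$, and $\Pa_\ell$ is the set of all paths of length $\ell$. We write $Pu$ for the extension of $P$ by a vertex $u$, and $w(P,u)=w(v_\ell u)$ for the weight of the added edge. With $p_i$ as in Lemma~\ref{lem:many}, we put $p(P)=p_\ell$. Then \eqref{eq:rec} becomes the recursion on Godsil's tree,
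\begin{equation}\label{eq:tree}
\frac1{p(P)}=1+\sum_{u:\ Pu\text{ is a path}}w(P,u)\,p(Pu).
\end{equation}

\begin{defn}
The \emph{amplitude} of the path $P=(v_0,\dots,v_\ell)$ is
\[
a(P)=\prod_{i=0}^{\ell}p_i\cdot\prod_{e\in E(P)}\sqrt{w(e)}.
\]
For a function $r:V(G)\to\mathbb R_{>0}$, we define $a_r(P)$ in the same way, with $r(v_i)$ in place of $p_i$.
\end{defn}

The following is the key estimate announced in the introduction.

\begin{lem}\label{lem:l1}
For all $\ell\ge0$ and $P\in\Pa_\ell$, we have $a(P)\le K^{\ell+1}a_q(P)$. Furthermore,
\[
\sum_{P\in\Pa_\ell}a_q(P)\le nK^\ell\qquad\text{and}\qquad\sum_{P\in\Pa_\ell}a(P)\le nK^{2\ell+1}.
\]
\end{lem}

\begin{proof}
The first claim is Lemma~\ref{lem:many}. For the second claim, observe that
\[
a_q(P)=\sqrt{q(v_0)\,q(v_\ell)}\ \prod_{i<\ell}T_{v_iv_{i+1}}\le\prod_{i<\ell}T_{v_iv_{i+1}}.
\]
Summing the right-hand side over all walks of length $\ell$ from $v$ gives a row sum of $T^\ell$. By Lemma~\ref{lem:norm}, this is at most $\sqrt n\,\|T\|^\ell\le nK^\ell$. The third claim follows from the first two.
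\end{proof}

The squares of the amplitudes have a probabilistic meaning. Consider the process that starts with the path $(v)$ and, when it is at a path $P$, behaves as follows:
\begin{itemize}
\item with probability $p(P)$, it stops;
\item with probability $w(P,u)\,p(P)\,p(Pu)$, it moves to $Pu$.
\end{itemize}
By \eqref{eq:tree}, these probabilities sum to $1$. Let $R(P)$ be the probability that the process reaches $P$. Multiplying the transition probabilities along $P$ shows that
\begin{equation}\label{eq:walk}
a(P)^2=p_0\cdot R(P)\cdot p(P).
\end{equation}

\begin{lem}\label{lem:l2}
For all $\ell\ge0$, we have $\sum_{P\in\Pa_\ell}a(P)^2\le2Kn\,e^{-\theta\ell}$.
\end{lem}

\begin{proof}
The case $\ell=0$ is clear, so let $\ell\ge1$. We split $\Pa_\ell$ by the value of $\sigma(P)=\sum_{i<\ell}p_i$.

If $\sigma(P)\ge\theta\ell$, then the process is likely to stop along $P$. To be precise, we have
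\[
R(P)=R'(P)\prod_{i<\ell}(1-p_i),
\]
where $R'(P)$ is the product of the transition probabilities along $P$, each conditioned on not stopping in that step. The numbers $R'(P)$ for $P\in\Pa_\ell$ sum to at most $1$. By \eqref{eq:walk}, we have $a(P)^2\le R(P)\le e^{-\theta\ell}R'(P)$. So these paths contribute at most $e^{-\theta\ell}$.

If $\sigma(P)<\theta\ell$, then $\prod_{i<\ell}p_i\le\theta^\ell$ by the inequality of arithmetic and geometric means, and hence $a(P)\le(\theta\sqrt\lambda)^\ell$. By Lemma~\ref{lem:l1}, these paths contribute at most
\[
(\theta\sqrt\lambda)^\ell\sum_{P\in\Pa_\ell}a(P)\le Kn\bigl(\theta\sqrt\lambda\,K^2\bigr)^\ell\le Kn\,6^{-\ell}\le Kn\,e^{-\theta\ell}.\qedhere
\]
\end{proof}

\subsection{Pruning the tree of paths}

Let $\I$ be a set of paths that contains $(v)$ and is closed under taking prefixes. Its \emph{frontier} $\F$ is the set of all paths $Pu\notin\I$ with $P\in\I$. We run the recursion \eqref{eq:tree} on $\I$ only. That is, we set $\tilde p(P)=0$ for $P\in\F$, and
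\begin{equation}\label{eq:pruned}
\frac1{\tilde p(P)}=1+\sum_{u:\ Pu\in\I}w(P,u)\,\tilde p(Pu)\qquad\text{for }P\in\I.
\end{equation}
We write $p_\I$ for the resulting value at the path $(v)$. The error of this value can be bounded in terms of the true amplitudes alone.

\begin{lem}\label{lem:prune}
We have $|p_G(v)-p_\I|^2\le\lambda n\sum_{P\in\F}a(P)^2$.
\end{lem}

\begin{proof}
For $P\in\I$, define $\tilde a(P)$ like $a(P)$, but with the values of $\tilde p$ on the prefixes of $P$. Subtracting \eqref{eq:tree} from \eqref{eq:pruned} gives
\[
p(P)-\tilde p(P)=-p(P)\,\tilde p(P)\sum_{u:\ Pu\text{ is a path}}w(P,u)\bigl(p(Pu)-\tilde p(Pu)\bigr).
\]
We apply this identity repeatedly, starting at $(v)$, until we reach the frontier, where $p-\tilde p=p$. This yields
\[
|p_G(v)-p_\I|\le\sum_{Pu\in\F}a(Pu)\cdot\sqrt{w(P,u)}\;\tilde a(P).
\]
Every $P\in\I$ has at most $n$ extensions. By the Cauchy--Schwarz inequality, the square of the right-hand side is therefore at most
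\[
\sum_{P\in\F}a(P)^2\cdot\lambda n\sum_{P\in\I}\tilde a(P)^2.
\]
Finally, \eqref{eq:pruned} defines a random process on $\I$ in the same way as \eqref{eq:tree} does on all paths. As in \eqref{eq:walk}, the number $\tilde a(P)^2$ equals $p_\I$ times the probability that this process stops at $P$. Hence $\sum_{P\in\I}\tilde a(P)^2=p_\I\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Let $\I$ consist of the paths of length at most $\ell$, so that $\F=\Pa_{\ell+1}$. The set $\I$ and the value $p_\I$ are the same in $G$ and in $G'$. By Lemmas~\ref{lem:l2} and~\ref{lem:prune}, both $p_G(v)$ and $p_{G'}(v)$ differ from $p_\I$ by at most $(2\lambda Kn^2e^{-\theta\ell})^{1/2}\le Kn\,e^{-\theta\ell/2}$.
\end{proof}

\subsection{The algorithm}

We call $r:V(G)\to\mathbb Q_{>0}$ a \emph{rough estimate} for $G$ if $q(u)/K\le r(u)\le Kq(u)$ holds for all vertices $u$. A rough estimate tells us which paths to keep.

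\begin{lem}\label{lem:refine}
Given $G$, a rough estimate $r$, a vertex $v$ and $\eta\in(0,1/2]$, we can compute $p_G(v)$ with additive error at most $\eta$ in time $(N/\eta)^{\Oh(K^4)}$, where $N\ge n$ bounds the size of the input.
\end{lem}

\begin{proof}
Choose
\[
L=\Bigl\lceil K^3\ln\frac{4K^2n^2}{\eta^2}\Bigr\rceil\qquad\text{and}\qquad\tau=\frac{\eta^2}{2Ln^2K^{4L+1}}.
\]
Let $\I$ consist of the paths $P$ of length less than $L$ such that $a_r(P')\ge\tau$ holds for every prefix $P'$ of positive length, including $P$ itself. We output $p_\I$.

For $P\in\Pa_\ell$, the numbers $a_r(P)$ and $a_q(P)$ differ by a factor of at most $K^{\ell+1}$. Lemma~\ref{lem:l1} therefore gives
\begin{equation}\label{eq:rough}
a(P)\le K^{2\ell+2}a_r(P)\qquad\text{and}\qquad\sum_{P\in\Pa_\ell}a_r(P)\le nK^{2\ell+1}.
\end{equation}

We first bound the error. A path $P\in\F$ either has length $L$, or it is shorter and satisfies $a_r(P)<\tau$. Paths of the first kind are covered by Lemma~\ref{lem:l2}. Paths of the second kind satisfy $a(P)\le K^{2L}\tau$ by \eqref{eq:rough}, and their amplitudes sum to at most $LnK^{2L}$ by Lemma~\ref{lem:l1}. Hence Lemma~\ref{lem:prune} yields
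\[
|p_G(v)-p_\I|^2\le\lambda n\bigl(2Kn\,e^{-\theta L}+\tau LnK^{4L}\bigr)\le\frac{\eta^2}2+\frac{\eta^2}2.
\]

It remains to bound the running time. By \eqref{eq:rough}, we have
\[
|\I|\le1+LnK^{2L}/\tau=(n/\eta)^{\Oh(K^4)}.
\]
We list $\I$ by depth-first search, testing at most $n$ extensions of each path. Each test compares the rational numbers $a_r(P)^2$ and $\tau^2$. Then we evaluate \eqref{eq:pruned} from the leaves to the root. Every value $\tilde p(P)$ is a ratio of the partition functions of two subforests of the tree $\I$, so its bit length is polynomial in $|\I|$ and $N$.
\end{proof}

A rough estimate can in turn be obtained from a smaller graph.

\begin{lem}\label{lem:step}
Let $v\in V(G)$, and suppose that we know all values $p_{G-v}(u)$ up to a factor of $2$. Then we can compute a rough estimate for $G$ in polynomial time.
\end{lem}

\begin{proof}
For the vertex $v$, we insert the given values into \eqref{eq:rec} and obtain $p_G(v)$ up to a factor of $2$. For $u\ne v$, we keep the given value. Indeed, \eqref{eq:rec} and Lemma~\ref{lem:one}, applied to the graph $G-u$, show that
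\[
\left|\frac1{p_G(u)}-\frac1{p_{G-v}(u)}\right|\le\lambda\sum_{z}|p_{G-u}(z)-p_{G-u-v}(z)|\le2\lambda.
\]
Both reciprocals are at least $1$, so they differ by a factor of at most $1+2\lambda\le3\lambda$. The given value is thus within a factor of $6\lambda\le K$ of $p_G(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u_1,\dots,u_n$ be the vertices of $G$, and let $G_j$ be the subgraph induced by $u_1,\dots,u_j$. All of these graphs are $d$-degenerate. Let $\eta=\eps/(8\lambda n^2)$.

For $j=1,\dots,n$ in this order, we approximate $p_{G_j}(u)$ for every $u\in V(G_j)$. To do so, we obtain a rough estimate for $G_j$ from the results for $G_{j-1}$ by Lemma~\ref{lem:step}. We then apply Lemma~\ref{lem:refine} to each vertex, and round the result to $\Oh(\log(1/\eta))$ bits, for a total additive error of at most $2\eta$. Since $p_{G_j}(u)\ge1/(\lambda n)$, the relative error is at most $\eps/(4n)$. This is accurate enough for the next application of Lemma~\ref{lem:step}.

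Finally, we insert our approximations into
\[
Z(G)=\prod_{j=1}^n\frac1{p_{G_j}(u_j)}.
\]
The result has relative error at most $(1-\eps/(4n))^{-n}-1\le\eps$. We used Lemma~\ref{lem:refine} at most $n^2$ times, which gives the claimed running time.
\end{proof}

\section{Counting matchings with $k$ defects}

We now prove Theorem~\ref{thm:defects}. Let $G$ be an unweighted $d$-degenerate graph with $n$ vertices, and let $\nu=\nu(G)$. We may assume that $m=(n-k)/2$ is an integer with $1\le m\le(1-\delta)\nu$, as the other cases are trivial. Our goal is to approximate the coefficient $m_m$ of $x^m$ in $F(x)$, which we denote by $\mathcal N$.

For $t\in\mathbb R$, let $X_t$ be the size of a random matching when all edges have weight $e^t$, and let $g(t)=\ln F(e^t)$. Then
\begin{equation}\label{eq:g}
g'(t)=\E X_t\in[0,n]\qquad\text{and}\qquad g''(t)=\operatorname{Var}X_t\in[0,n],
\end{equation}
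where the bound on the variance follows from Theorem~\ref{thm:HL}. For every constant $t_0$, Theorem~\ref{thm:main} allows us to compute $g(t)$ for $-\Oh(\log n)\le t\le t_0$ with additive error $\beta$ in time polynomial in $n/\beta$. By \eqref{eq:g}, it does no harm to replace $e^t$ by a nearby rational number.

We first show that a bounded weight suffices to make $m$ the typical size. This again uses degeneracy.

\begin{lem}\label{lem:activity}
For $t\ge3d/\delta$, we have $\E X_t\ge(1-\delta/2)\,\nu$.
\end{lem}

\begin{proof}
Augmenting a matching never uncovers a vertex. So for every matching $M$, there is a maximum matching $M^*$ that covers all vertices covered by $M$. Then $M$ is a subset of the at most $2d\nu$ edges induced by the $2\nu$ vertices of $M^*$. This shows that $F(1)\le4^{d\nu}m_\nu$. On the other hand, $F(e^t)\ge m_\nu e^{t\nu}$. Since $g$ is convex,
\[
g'(t)\ge\frac{g(t)-g(0)}t\ge\nu\Bigl(1-\frac{d\ln4}t\Bigr)\ge(1-\delta/2)\,\nu.\qedhere
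\]
\end{proof}

Next, we recover a single probability from approximate values of the moment generating function. Only real arguments are needed, so we do not have to extend Theorem~\ref{thm:main} to complex weights.

\begin{lem}\label{lem:coeff}
Let $X$ be a sum of at most $n$ independent Bernoulli variables, and let $m\in\{0,\dots,n\}$ satisfy $|\E X-m|\le1$. Define $\Phi(u)=\E\,e^{u(X-m)}$. For $\eta\in(0,1/4]$, we can compute $\Pr[X=m]$ with additive error $\eta$ in time polynomial in $n/\eta$, given an oracle that returns $\Phi(u)$ for real $|u|\le1$ with relative error $(\eta/n)^{C}$. Here, $C$ is an absolute constant.
\end{lem}

\begin{proof}
By discrete Fourier inversion, $\Pr[X=m]$ is the average of $\Phi(i\phi)$ over the $n+1$ angles $\phi\in(-\pi,\pi]$ that are multiples of $2\pi/(n+1)$. So it suffices to compute $\Phi(i\phi)$ with additive error $\eta$ for each given $|\phi|\le\pi$.

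Let $b_j$ be the means of the Bernoulli variables, so that
\[
\Phi(u)=e^{-mu}\prod_j(1-b_j+b_je^u)\qquad\text{and}\qquad V:=\operatorname{Var}X=\sum_jb_j(1-b_j).
\]
We have
\[
\ln\bigl(\Phi(1)\Phi(-1)\bigr)=\sum_j\ln\bigl(1+(e+e^{-1}-2)\,b_j(1-b_j)\bigr)\in[V/2,\,2V].
\]
With $\Lambda=\ln(n/\eta)$, two oracle calls therefore certify one of the statements $V\ge20\Lambda$ and $V\le100\Lambda$. We treat the two cases separately.

\begin{description}
\item[$V\ge20\Lambda$:] For $1/3\le|\phi|\le\pi$, we have $1-\cos\phi\ge1/20$, and hence
\[
|\Phi(i\phi)|^2=\prod_j\bigl(1-2b_j(1-b_j)(1-\cos\phi)\bigr)\le e^{-V/10}\le\eta^2.
\]
So we may output $0$ for these angles.

On the disc $|u|\le1$, each factor $1-b_j+b_je^u$ has real part at least $e^{-1}\cos1>1/6$ and absolute value at most $e$. Hence $\Phi$ has an analytic logarithm $f$ around this disc, which is real on the real axis and satisfies $|f|=\Oh(n)$. We apply Lemma~\ref{lem:interp} to $f$, with $r=1/12$ and $D=\Oh(\Lambda)$. This gives $f(i\phi)$ for $|\phi|\le1/3$ with additive error $\eta/2$, provided that $C$ is large enough. Since $|\Phi(i\phi)|\le1$, exponentiating gives $\Phi(i\phi)$ with additive error $\eta$.

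\item[$V\le100\Lambda$:] A Bernoulli variable $Y$ with mean $b$ satisfies $\E\,e^{u(Y-b)}\le1+u^2e^{|u|}\,b(1-b)$ for real $u$. On the disc $|u|\le12$, we therefore have
\[
|\Phi(u)|\le\Phi(\operatorname{Re}u)\le e^{12+\Oh(V)}=(n/\eta)^{\Oh(1)}.
\]
In particular, the additive error of the oracle is at most $(\eta/n)^{C-\Oh(1)}$. We apply Lemma~\ref{lem:interp} to the entire function $\Phi$ itself, with $r=1$ and $D=\Oh(\Lambda)$. Since $\pi<4$, this gives $\Phi(i\phi)$ with additive error $\eta$ for all $|\phi|\le\pi$, provided that $C$ is large enough.\qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defects}]
Let $t_0=\lceil3d/\delta\rceil$. By Lemma~\ref{lem:activity}, we have $g'(t_0)\ge m$. We also have $g'(-2\ln n)\le|E(G)|/n^2<m$. So $g'$ takes the value $m$ in the interval $[-2\ln n,t_0]$.

Consider a grid of spacing $h=1/(8n^2)$ on this interval. By \eqref{eq:g}, some grid point $t$ satisfies $|g'(t)-m|\le1/(8n)$. Also by \eqref{eq:g}, the quotient $(g(t+h)-g(t))/h$ differs from $g'(t)$ by at most $1/(16n)$. Using Theorem~\ref{thm:main}, we can thus estimate $g'$ at all grid points with error at most $1/(8n)$. We choose a grid point $t$ whose estimate is within $1/(4n)$ of $m$. It satisfies
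\[
|\E X_t-m|\le\frac3{8n}<\frac1{\nu+2}.
\]
By Theorems~\ref{thm:HL} and~\ref{thm:Darroch}, we have $\Pr[X_t=m]\ge1/n$.

We apply Lemma~\ref{lem:coeff} to $X_t$, with $\eta=\eps/(4n)$. Its oracle is provided by Theorem~\ref{thm:main}, since
\[
\Phi(u)=e^{-mu}\,F(e^{t+u})/F(e^t)
\]
and all edge-weights that occur are bounded by the constant $e^{t_0+2}$. We obtain $\Pr[X_t=m]$ with relative error at most $\eps/4$. Finally, we have
\[
\mathcal N=\Pr[X_t=m]\cdot F(e^t)\cdot e^{-tm}.
\]
We approximate $F(e^t)\,e^{-tm}$ with relative error $\eps/4$ by Theorem~\ref{thm:main} and output the product. For fixed $d$ and $\delta$, all steps take time polynomial in $n/\eps$.
\end{proof}

\end{document}
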